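\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Mori dream semistable elliptic surfaces]{Mori dream semistable Jacobian elliptic surfaces of Kodaira dimension one}
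\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which semistable Jacobian elliptic surfaces over $\PP^1$ with $\chi=\chi(\OO_X)\ge3$ and a fiber $I_n$, $n\ge3$, have finitely generated Cox ring. No generality is assumed. When the zero section and the fiber components generate the Mori cone, the answer is an explicit finite set of linear congruences in the Tate parameters of the reducible fibers. Outside this range there is exactly one family, with a fiber $I_{9\chi}$. It follows that a semistable Mori dream Jacobian surface with $\chi\ge3$ has Picard number at most $9\chi+1$, and this is sharp. We also show that the nonvanishing condition of Laface and Li is equivalent to finite generation when the reducible fibers have at most $3\chi+1$ components in total, but is not necessary in general.
\end{abstract}
\maketitle
\tableofcontents

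\section{Introduction}
A rational Jacobian elliptic surface is a Mori dream surface exactly when its Mordell--Weil group is finite \cite{AL11}, and a projective K3 surface is one exactly when its automorphism group is finite \cite{AHL10}. In Kodaira dimension one neither condition suffices. Laface, Li and Liu showed this and asked for a classification \cite{LLL26}; the semistable Jacobian case is the subject of \cite[Problems 1.2 and 1.9]{LL26a}. The results of \cite{LLL26,LL26a,LL26b} give sufficient conditions, obstructions for even fibers, and examples.

Our main result is a necessary and sufficient condition for every semistable surface that has a fiber with at least three components. When the Mordell--Weil group is finite, each remaining surface is a double cover of a rational surface with the same nef cone.

Let $\pi:X\to\PP^1$ be a relatively minimal semistable Jacobian elliptic surface over $\C$ with $\chi=\chi(\OO_X)\ge3$. We write $S$ for the zero section, $F$ for the fiber class, and $H=S+\chi F$. A \emph{form} of degree $d$ is an element of $H^0(\PP^1,\OO(d))$. The Weierstrass equation is
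\[
 y^2=4x^3-g_2x-g_3,\qquad \deg g_2=4\chi,\quad \deg g_3=6\chi .
\]
The reducible fibers lie over $p_1,\dots,p_s$ and have types $I_{n_1},\dots,I_{n_s}$. Their components $T_{i,k}$, $k\in\Z/n_i$, are numbered cyclically, with $T_{i,0}$ meeting $S$. Put
\[
 N=\sum_in_i,\qquad h_i=\lfloor n_i/2\rfloor,\qquad
 \delta=\sum_i\frac{\lfloor n_i^2/4\rfloor}{n_i}.
\]
For $J=(j_1,\dots,j_s)$ with $0\le j_i<n_i$, let $m=m_J$ be the least integer $m\ge2$ with $n_i\mid mj_i$ for all $i$, and set
\[
 G_J=mH-\sum_{i}\sum_{k=1}^{n_i-1}\frac m{n_i}\min\{k(n_i-j_i),\,(n_i-k)j_i\}\,T_{i,k}.
\]
We say that $X$ satisfies \emph{nonvanishing along the zero section} if every nef integral class $G$ with $G\cdot S=0$ and $G\cdot F\ge2$ has a section that does not vanish on $S$. In \cite{LL26b} this is required of a finite set of such classes; the two versions agree by Step~3 of the proof of Theorem~1.3 there. We use the following known results.

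\begin{theorem}\label{thm:known}
Let $\MW(\pi)$ be finite and $s\ge1$.
\begin{enumerate}
\item \textup{\cite[Theorem 1.1, Propositions 4.1 and 4.3]{LLL26}} The curves $S$ and $T_{i,k}$ generate $\NE(X)$ if and only if $\delta\le\chi$. In that case $F$ and the $G_J$ generate $\Nef(X)$.
\item \textup{\cite[Theorems 1.3 and 1.4]{LL26b}} If $\delta\le\chi$, nonvanishing along the zero section implies that $X$ is a Mori dream surface. Nonvanishing holds whenever $N\le2\chi+4$.
\end{enumerate}
\end{theorem}

We call $\delta\le\chi$ the \emph{cone range}. To state the criterion, trivialize $\OO(1)$ near $p_i$ and choose an analytic coordinate $t_i$ in which the Tate parameter of the fiber is $q_i=t_i^{n_i}$. There is a unit $\ell_i$, unique up to sign, such that
\begin{equation}\label{eq:ell}
 g_2=\ell_i^4E_4(q_i)/12,\qquad g_3=-\ell_i^6E_6(q_i)/216.
\end{equation}
Here $E_2,E_4,E_6$ are the Eisenstein series with constant term $1$.

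\begin{definition}\label{def:system}
Fix $J$ and put $m=m_J$. For each $i$ with $j_i\ne0$, list the integers as $\beta_{i,0}=0,\beta_{i,1},\beta_{i,2},\dots$ so that the numbers
\[
 e_{i,k}=\max\{\beta_{i,k}(n_i-j_i),\,-\beta_{i,k}j_i\}
\]
are nondecreasing, and put $\lambda_i=\frac12-\frac{j_i}{n_i}$. For unknown forms $c_k$ of degree $k\chi$, $1\le k\le m-2$, set
\begin{equation}\label{eq:eta}
 \eta_i(w)=\sum_k\frac{c_k}{\ell_i^k}\frac{w^k}{k!}-\lambda_iw+\frac{E_2(q_i)}{24}w^2 .
\end{equation}
The system $(\mathrm C_J)$ consists of the congruences
\[
 \Bigl(\prod_{r<k}(\partial_w-\beta_{i,r})\,\eta_i\Bigr)(0)\equiv0\pmod{t_i^{e_{i,k}}}
 \qquad(j_i\ne0,\ 1\le k\le m-2).
\]
\end{definition}

This is a finite linear system in the coefficients of the $c_k$, and it can be written down from $g_2$ and $g_3$. For $k=1$ it reads $c_1\equiv\lambda_i\ell_i$ modulo $t_i^{\min\{j_i,n_i-j_i\}}$. Changing the sign of $\ell_i$ only exchanges $j_i$ and $n_i-j_i$.

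For a polynomial $A(v)$ of degree $\chi$ with $A^3-27$ squarefree, let $X_A$ be the elliptic surface
\[
 y^2+A(v)xy+y=x^3 .
\]
Its singular fibers are $I_{9\chi}+3\chi I_1$, and $(0,0)$ is a section of order three.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] Suppose that some $n_i\ge3$. Then $X$ is a Mori dream surface if and only if $\MW(\pi)$ is finite and one of the following holds:
\begin{enumerate}
\item[(i)] $\delta\le\chi$ and $(\mathrm C_J)$ is solvable for every $J$;
\item[(ii)] $X\cong X_A$ for some $A$.
\end{enumerate}
For very general $A$, the Mordell--Weil group of $X_A$ is $\Z/3$.
\item[(b)] Suppose that all $n_i=2$. Then $X$ is a Mori dream surface if and only if $\MW(\pi)$ is finite and the rational surface $X/\{\pm1\}$, a blow-up of $\mathbb F_{2\chi}$ at $s$ points, is a Mori dream surface.
\end{enumerate}
\end{theorem}

The surfaces $X_A$ lie far outside the cone range, since they have $\delta\approx9\chi/4$. They account for a gap in the possible Picard numbers.

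\begin{corollary}\label{cor:rho}
\begin{enumerate}
\item If $X$ is a Mori dream surface, then $\rho(X)\le9\chi+1$. Equality occurs for every $\chi$, and only for surfaces $X_A$. For all other Mori dream surfaces with some $n_i\ge3$, one has $\rho(X)\le4\chi+1$.
\item Mori dream surfaces whose only reducible fiber is $I_n$ exist for all $2\le n<4\chi$ and for $n=9\chi$. They exist for no other $n>4\chi$.
\end{enumerate}
\end{corollary}

For $\chi=1,2$ the number $9\chi+1$ equals $10$ and $19$, the largest Picard numbers of Mori dream rational elliptic surfaces and K3 surfaces.

When $N\le3\chi+1$ only the first congruence matters, and we obtain the full list of configurations.

\begin{theorem}\label{thm:explicit}
Let $\MW(\pi)$ be finite, $s\ge1$ and $N\le3\chi+1$. The following are equivalent.
\begin{enumerate}
\item $X$ is a Mori dream surface.
\item $X$ satisfies nonvanishing along the zero section.
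\item For each $i$ with $n_i\ge3$ there is a form $a_i$ of degree $\chi$ with
\[
 \ord_{p_i}(g_2a_i^2+18g_3)\ge\Bigl\lfloor\frac{n_i-1}2\Bigr\rfloor,\qquad
 \ord_{p_k}a_i\ge h_k\quad(k\ne i).
\]
\end{enumerate}
A configuration with $N\le3\chi+1$ occurs on some Mori dream surface if and only if $\sum_{k\ne i}h_k\le\chi$ whenever $n_i\ge3$.
\end{theorem}

In this range \cite[Theorem 1.3]{LL26b} therefore gives minimal Cox generators for every Mori dream surface. Problem~1.10 of \cite{LL26b} asks whether nonvanishing is always necessary for finite generation in the cone range. The answer is already negative for $N=3\chi+4$.

\begin{theorem}\label{thm:counter}
For every odd $\chi\ge17$ there is a Mori dream surface in the cone range, with reducible fibers $I_{3\chi+2}+I_2$, that does not satisfy nonvanishing along the zero section.
\end{theorem}

Additive obstructions to semiampleness on these surfaces were computed in examples in \cite{LLL26,LL26a}. The necessity of $\sum_{k\ne i}h_k\le\chi$ for even fibers in the cone range is \cite[Theorem 1.4(d)]{LL26a}. We use the Weierstrass $\sigma$-function to compute the obstructions to all orders. Beyond the cone range we combine a second fibration, which appears for $\delta=\chi$ in \cite[Theorem 3.1]{LL26a}, with the Picard number formula of \cite{FPP26}.

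Two questions are not settled here.

\begin{problem}
\begin{enumerate}
\item Decide which rational surfaces in Theorem~\ref{thm:main}(b) are Mori dream surfaces. By \cite[Theorem 1.6]{LL26b}, all those with $s\le2\chi+1$ and $\MW(\pi)$ finite are.
\item List the configurations with $N>3\chi+1$ for which Theorem~\ref{thm:main}(a)(i) holds on some surface. Does a single fiber $I_{4\chi}$ occur?
\end{enumerate}
\end{problem}

Section~\ref{sec:restr} derives a first-order obstruction valid for all configurations. Section~\ref{sec:beyond} treats $\delta>\chi$, and Section~\ref{sec:cone} treats the cone range. Section~\ref{sec:exist} constructs the examples.

\section{Restrictions imposed by finite generation}\label{sec:restr}
\subsection{Tate coordinates}
Fix a reducible fiber and drop the index $i$. Over a small disc, $X$ is the quotient by $u\mapsto qu$ of the toric surface with coordinates $t,u$ and rays $(1,k)$, $k\in\Z$. We orient the cycle so that $\ord_{T_k}t=1$ and $\ord_{T_k}u=k$. The zero section is $u=1$. The involution $\iota=-1$ inverts $u$ and exchanges $T_k$ with $T_{-k}$.

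Let $z$ be the formal parameter along $S$ for which $x=\wp(z)$ and $y=\wp'(z)$. The coefficients of $z^k$ in $z^2\wp(z)$ and in $\sigma(z)/z$ are polynomials in $g_2,g_3$, and are forms of degree $k\chi$. Near the fiber we have $u=e^w$ with $w=\ell z$. Put
\[
 \theta(u)=(1-u)\prod_{r\ge1}(1-q^ru)(1-q^r/u),\qquad\text{so that}\quad \theta(qu)=-u^{-1}\theta(u).
\]
The classical expansions \cite[Chapter I, \S6]{Sil94} are
\begin{align}
 x&=\ell^2\Bigl(\frac1{12}+\sum_{r\in\Z}\frac{q^ru}{(1-q^ru)^2}-2\sum_{r\ge1}\frac{q^r}{(1-q^r)^2}\Bigr),\label{eq:x}\\
 \sigma&=-\ell^{-1}\prod_{r\ge1}(1-q^r)^{-2}\cdot u^{-1/2}e^{-E_2(q)w^2/24}\,\theta(u).\label{eq:sigma}
\end{align}

For $1\le j\le n/2$, the chain $\bigcup_{|k|<j}T_k$ contracts to the toric singularity with coordinates $t,\ t^ju,\ t^j/u$. A function $\psi$ holomorphic near the chain is thus a series in these coordinates, and
\begin{equation}\label{eq:chain}
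 \partial_w\psi|_{u=1}\equiv0\pmod{t^j}.
\end{equation}
If $j=1$ and $\psi(t,-u)=\psi(t,u)$, only even powers of $u$ occur, and \eqref{eq:chain} holds modulo $t^2$.

\subsection{Isotropic classes and negative definite curves}
Since $q(X)=0$, the surface $X$ is Mori dream if and only if $\Nef(X)$ is generated by finitely many semiample classes \cite[Corollary 2.6]{AHL10}. In that case finitely many irreducible curves generate $\NE(X)$. For fiber classes, part (1) below is \cite[Theorem A]{FPP26}, where earlier versions are also discussed.

\begin{lemma}\label{lem:mds}
Let $X$ be a Mori dream surface.
\begin{enumerate}
\item If $D\ne0$ is nef and $D^2=0$, the irreducible curves orthogonal to $D$ span $D^\perp$. In particular, $\MW(\pi)$ is finite.
\item Let $Z$ be a curve with negative definite intersection matrix, and let $V$ be a divisor orthogonal to its components. Then there are $d>0$ and a rational function $U$ with $\operatorname{div}U=dV$ in a neighborhood of $Z$.
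\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise the face $D^\perp\cap\NE(X)$ is not a facet, so it is orthogonal to a nef class not proportional to $D$. The face contains $D$, and this contradicts the Hodge index theorem. For the last assertion take $D=F$ and apply Shioda--Tate.

(2) Add to a multiple of an ample divisor an effective divisor supported on $Z$, so as to obtain a nef divisor $L$ orthogonal precisely to the components of $Z$. By polyhedrality, $bL+V$ is nef for $b\gg0$. For suitable $d$, both $|dbL|$ and $|d(bL+V)|$ are base-point-free, and so have members $L_1$ and $L_2$ disjoint from $Z$. Choose $U$ with $\operatorname{div}U=dV+L_1-L_2$.
\end{proof}

\subsection{The first-order obstruction}
\begin{proposition}\label{prop:first}
Let $X$ be a Mori dream surface. Choose integers $0\le j_k\le h_k$ with $\sum_kj_k<2\chi$, and an index $i$ with $0<2j_i<n_i$. Then there is a form $a$ of degree $\chi$ with
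\[
 a\equiv\ell_i\pmod{t_i^{j_i}},\qquad a\equiv0\pmod{t_k^{j_k}}\quad(k\ne i).
\]
Consequently,
\begin{equation}\label{eq:ineq}
 \sum_{k\ne i}h_k\le\chi\qquad\text{whenever }n_i\ge3.
\end{equation}
\end{proposition}
\begin{proof}
Let $Z$ be the union of $S$ and the chains $\bigcup_{|r|<j_k}T_{k,r}$. The divisor
\begin{equation}\label{eq:D}
 D=2S+\sum_k\sum_{|r|<j_k}(j_k-|r|)T_{k,r}
\end{equation}
is orthogonal to its vertical components, and $D\cdot S=\sum_kj_k-2\chi<0$. As $Z$ is connected, it is negative definite.

The divisor $V=\sum_{|r|\le j_i}rT_{i,r}$ is orthogonal to the components of $Z$. Take $d$ and $U$ from Lemma~\ref{lem:mds}(2). Then $U$ is a unit near $S$ and near the chains with $k\ne i$, and $U/u^d$ is a unit near the $i$th chain. Hence $a=d^{-1}(\partial_zU/U)|_S$ is a section of $\OO_S(-S)\cong\OO(\chi)$. Since $\partial_z=\ell_k\partial_w$ near $p_k$, the congruences follow from \eqref{eq:chain}.

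If \eqref{eq:ineq} fails, take $j_i=1$ and $\sum_{k\ne i}j_k=\chi+1$. This is allowed, because $\chi+2<2\chi$. The resulting form is nonzero at $p_i$ and has $\chi+1$ zeros, which is impossible.
\end{proof}

\section{Surfaces beyond the cone range}\label{sec:beyond}
\subsection{A second fibration and a torsion section}
A nonzero torsion section $Q$ is disjoint from $S$. If it meets the components $T_{i,k_i}$, with $0\le k_i<n_i$, the height formula \cite[Section 11]{SS10} gives
\begin{equation}\label{eq:height}
 2\chi=\sum_i\frac{k_i(n_i-k_i)}{n_i}\le\delta .
\end{equation}

\begin{proposition}\label{prop:beyond}
Let $X$ be a Mori dream surface with $\delta>\chi$ and some $n_i\ge3$. Then $X\cong X_A$ for some $A$.
\end{proposition}
\begin{proof}
Call a fiber \emph{large} if $n_i\ge3$, and put $h=\sum_ih_i$.

\step{Step 1. Numerical reductions.}
An even fiber contributes $h_i/2$ to $\delta$. An odd fiber contributes $h_i(h_i+1)/(2h_i+1)$, which is at most $2h_i/3$ and less than $h_i/2+1/4$. If there were three large fibers, adding their inequalities \eqref{eq:ineq} would give $h\le3\chi/2$, and so $\delta\le\chi$. Thus there are at most two. It follows that $\chi<\delta<(h+1)/2$, so $h\ge2\chi$. If there are exactly two, \eqref{eq:ineq} gives $h\le2\chi$, and then $\delta<2\chi$.

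If $h=2\chi$, some $n_i$ is odd, since $\delta>\chi$. Number the fibers so that $n_1\ge3$, with $n_1$ odd if $h=2\chi$. Put
\[
 j_k=h_k\quad(k\ne1),\qquad j_1=2\chi-\sum_{k\ne1}h_k .
\]
Then $0<2j_1<n_1$, by \eqref{eq:ineq} and the choice of numbering.

\step{Step 2. A torsion section.}
Now $\sum_kj_k=2\chi$, so the divisor $D$ of \eqref{eq:D} is orthogonal to all its components. It is therefore nef, with $D^2=0$, and it is $\iota$-invariant. The class $E=T_{1,j_1}-T_{1,-j_1}$ lies in $D^\perp$, and $\iota E=-E$. By Lemma~\ref{lem:mds}(1), $E$ is a combination of classes $C-\iota C$, where $C$ is irreducible and $C\cdot D=0$.

For vertical $C$, these classes are zero or of the form $T_{k,r}-T_{k,-r}$ with $r\ne\pm j_k$. They do not span $E$, because the nonidentity components are linearly independent. Hence there is a horizontal curve $Q\ne\iota Q$ with $Q\cdot D=0$. It is disjoint from the support of $D$.

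Choose forms $c,P$ of degree $2\chi$ with $c\equiv\ell_k^2/12\pmod{t_k^{j_k}}$ for all $k$ and $\operatorname{div}P=\sum_kj_kp_k$. By \eqref{eq:x}, the function $(x-c)/P$ has poles only on the support of $D$. It is therefore equal to a constant $\xi$ on $Q$. The bisection $x=c+\xi P$ contains both $Q$ and $\iota Q$, so $Q$ is a section. It is torsion by Lemma~\ref{lem:mds}(1), and $2Q\ne0$. Being disjoint from $D$, it meets the nonidentity component of every $I_2$ fiber.

By \eqref{eq:height} we have $\delta\ge2\chi$. So there is just one large fiber, say $I_n$, together with $r=s-1$ fibers $I_2$.

\step{Step 3. The two possible configurations.}
Let $Q$ meet $T_{1,k}$, and put $\kappa=k/n\in\R/\Z$. Define $f$ on $\R/\Z$ by $f(\alpha)=\alpha(1-\alpha)$ for $0\le\alpha<1$. Note that $f(\alpha)=f(\alpha')$ only if $\alpha'=\pm\alpha$. Whenever $dQ\ne0$, formula \eqref{eq:height} gives
\[
 nf(d\kappa)=\begin{cases}2\chi,&d\text{ even},\\ 2\chi-r/2,&d\text{ odd}.\end{cases}
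\]
If $r=0$, then $f(\kappa)=f(2\kappa)\ne0$. Thus $\kappa=\pm1/3$, $n=9\chi$ and $3Q=0$.

If $r>0$, then $3Q\ne0$, since it meets a nonidentity component. Thus $f(3\kappa)=f(\kappa)$ and $f(2\kappa)\ne0$. This gives $\kappa=\pm1/4$, $n=8\chi$, $r=\chi$ and $4Q=0$.

\step{Step 4. Exclusion of $I_{8\chi}+\chi I_2$.}
The section $S'=2Q$ has order two. It meets $T_{1,4\chi}$ and the identity components of the $I_2$ fibers. Using $\chi-1$ of the latter, form the divisor
\[
 2S+2S'+T_{1,0}+T_{1,4\chi}+2\sum_{i=2}^{\chi}T_{i,0}.
\]
It has intersection $-1$ with $S$ and $S'$, and $0$ with its other components. Its support $Z$ is therefore negative definite.

Apply Lemma~\ref{lem:mds}(2) to $V=T_{1,1}-T_{1,-1}$, and put $U'=U\cdot\tau^*U$, where $\tau$ is translation by $S'$. Since $\tau$ preserves $Z$, the function $U'$ is a unit near $S$, and $U'/u^d$ is a unit near $T_{1,0}$. Near $T_{i,0}$, for $2\le i\le\chi$, it is a unit invariant under $\tau$, which acts there by $u\mapsto-u$. By \eqref{eq:chain} and the sentence following it, the form $(\partial_zU'/U')|_S$ of degree $\chi$ is nonzero at $p_1$ and has double zeros at $p_2,\dots,p_\chi$. This is impossible, because $2\chi-2>\chi$.

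\step{Step 5. The equation.}
We are left with a single reducible fiber $I_{9\chi}$ and a section $Q$ of order three. The coordinates of $Q$ are forms. So is the slope of the tangent at $Q$, whose square is $12x(Q)$. Moving $Q$ to the origin and its tangent to $y=0$ gives
\[
 y^2+a_1xy+a_3y=x^3,\qquad \deg a_i=i\chi,
\]
with discriminant $a_3^3(a_1^3-27a_3)$. Every zero of $a_3$ supports a reducible fiber, so $p_1$ is its only zero. In an affine coordinate $v$ with $p_1=\infty$, we may take $a_3=1$. Semistability at $p_1$ shows that $A=a_1$ has degree exactly $\chi$. Finally $A^3-27$ is squarefree, because the other fibers are irreducible.
\end{proof}

\subsection{The exceptional family}
Let $Y$ be the rational elliptic surface $y^2+Wxy+y=x^3$ over the $W$-line. It has fibers $I_9+3I_1$ and Mordell--Weil group $\Z/3$. The surface $X_A$ is obtained from it by the base change $W=A(v)$. The next lemma is a special case of the geometry of Looijenga pairs; compare \cite{Li22}.

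\begin{lemma}\label{lem:toric}
Let $\widetilde Y$ be obtained from $Y$ by repeatedly blowing up nodes of the cycle over $W=\infty$. Then $\widetilde Y$ is a Mori dream surface.
\end{lemma}
\begin{proof}
The reduced cycle $B=\sum B_k$ is anticanonical. Its components span $F^\perp$, where $F$ is now the fiber class of $\widetilde Y$. So a class orthogonal to every $B_k$ is proportional to $F$.

An extremal ray of $\NE(\widetilde Y)$ not spanned by some $B_k$ is nonnegative on all the $B_k$. It is not the ray of $F$, so it is positive on $B=-K$. By the cone theorem it is spanned by a $(-1)$-curve $C\not\subset B$, which meets exactly one $B_k$, once. If $C'$ is another such curve meeting the same component, then $C-C'$ is proportional to $F$. Hence $(C-C')^2=0$, which forces $C=C'$. So the Mori cone is rational polyhedral.

Let $L$ be a nef integral class. If $L\cdot B=0$, then $L$ is proportional to $F$ and is semiample. Otherwise $-K\cdot2L\ge2$. On a smooth rational surface with effective anticanonical class, a nef class of anticanonical degree at least two is base-point-free \cite[Theorem III.1(a)]{Har97}.
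\end{proof}

\begin{proposition}\label{prop:XA}
If the Mordell--Weil group of $X_A$ is finite, then $X_A$ is a Mori dream surface. For very general $A$ this group is $\Z/3$.
\end{proposition}
\begin{proof}
In Tate coordinates at infinity, the map $X_A\dashrightarrow Y$ is $(t,u)\mapsto(t^\chi,u)$. It sends the ray $(1,k)$ to the ray of $(\chi,k)$. Choose $\widetilde Y$ as in Lemma~\ref{lem:toric} so that all the latter rays occur, and contract the other components of $B$. The result is a projective surface $Y'$ with cyclic quotient singularities, and $\rho(Y')=10+9(\chi-1)=9\chi+1$.

The induced map $X_A\to Y'$ is a finite morphism. At infinity this follows from the toric description. Elsewhere it is a base change of $A$, which is unramified over the three nodal fibers. The cone $\Nef(Y')$ is a face of $\Nef(\widetilde Y)$, so it is generated by finitely many semiample classes. If the Mordell--Weil group is finite, then $\rho(X_A)=9\chi+1$, and pullback identifies $\Nef(Y')$ with $\Nef(X_A)$. This proves the first assertion.

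Let $Y^\circ$ be the complement of the $I_9$ fiber in $Y$. A section of $X_A$ gives a morphism $\A^1\to Y^\circ$ whose composite with $W$ is $A$. Its image $C$ has normalization $\A^1$, so $A=A_C\circ R$, where $A_C$ is the polynomial induced by $W$ on this normalization.

There are only countably many such curves $C$. Otherwise there would be a dominant morphism $\A^1\times\Gamma\to Y^\circ$, with $\Gamma$ a curve. The nonzero logarithmic $2$-form of $Y^\circ$ would pull back to one on $\A^1\times\Gamma$, which has none.

If $\deg A_C=d\ge2$, the polynomials $A_C\circ R$ of degree $\chi$ depend on $\chi/d+1<\chi+1$ parameters. So for very general $A$ only $d=1$ occurs, and every section comes from $Y$.
\end{proof}

\section{The criterion in the cone range}\label{sec:cone}
In this section $\MW(\pi)$ is finite, $s\ge1$ and $\delta\le\chi$. Then $\MW(\pi)=0$ by \eqref{eq:height}. A nef integral class $G$ with $G\cdot S=0$ and $m=G\cdot F\ge2$ has the form
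\[
 G=mH-\sum_{i,k}b_{i,k}T_{i,k},\qquad b_{i,k}\in\Z_{\ge0},\quad b_{i,0}=0.
\]
Put $b_i^*=\max_kb_{i,k}$. As $G$ is a nonnegative combination of the $G_J$, we have $\sum_ib_i^*\le m\delta\le m\chi$.

We regard sections of $G$ as sections $g$ of $mH$ with $\ord_{T_{i,k}}g\ge b_{i,k}$. We call $g$ \emph{monic} if $g=z^{-m}(1+O(z))$. Up to scalars, these are the sections that do not vanish on $S$. Fibers with $b_i^*=0$ impose no condition and will be ignored.

\subsection{Local sections as theta series}
Fix a fiber with $b^*>0$, and drop the index $i$. Put
\[
 B_k=b_k+m\ord_{T_k}\theta\quad(k\in\Z),\qquad e(\gamma)=\max_k(B_k-\gamma k)\quad(\gamma\in\Z).
\]
The order of $\theta$ along $T_k$ is $0$ for $0\le k\le n$ and $k$ for $-n\le k\le0$. Moreover $B_{k+n}=B_k-mk$, and the second difference of $B$ at $k$ is $-G\cdot T_k$. Thus $B$ is concave, with $B_0=0$.

It follows that $e$ is convex and nonnegative, that $e(0)=e(m)=b^*$, and that $e(\mu)=0$ for some integer $0<\mu<m$. In particular,
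\begin{equation}\label{eq:range}
 e(\gamma)<b^*\quad\Longleftrightarrow\quad0<\gamma<m.
\end{equation}
Let $R=\C\{t\}[w]/(w^{m-1})$. By Vandermonde, $u,u^2,\dots,u^{m-1}$ is a basis of $R$ over $\C\{t\}$. Let $L\subset R$ be the submodule spanned by the $t^{e(\gamma)}u^\gamma$ with $0<\gamma<m$. By \eqref{eq:range}, $t^{b^*}R\subset tL$.

\begin{lemma}\label{lem:local}
As $g$ runs over the holomorphic sections of $G$ near the fiber, the classes of $g\theta^m$ in $R$ form the module $L$.
\end{lemma}
\begin{proof}
Multiplication by $\theta^m$ identifies these sections with the holomorphic functions $\varphi=\sum_\gamma\varphi_\gamma(t)u^\gamma$ that are invariant under $\varphi(u)\mapsto(-u)^m\varphi(qu)$ and satisfy $\ord_{T_k}\varphi\ge B_k$ for all $k$. The last condition says that $\ord\varphi_\gamma\ge e(\gamma)$ for all $\gamma$. By \eqref{eq:range}, the terms with $\gamma\notin(0,m)$ contribute an element of $t^{b^*}R\subset tL$. So the class of $\varphi$ lies in $L$.

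The operator $\varphi(u)\mapsto(-u)^m\varphi(qu)$ and its inverse preserve the inequalities, since $B_{k+n}=B_k-mk$. For $0<\gamma<m$, the sum over the orbit of $t^{e(\gamma)}u^\gamma$ is a convergent theta series, and so comes from a section. Its other terms have exponents outside $(0,m)$. Its class is therefore $t^{e(\gamma)}u^\gamma$ modulo $tL$, and Nakayama's lemma concludes the proof.
\end{proof}

List $1,\dots,m-1$ as $\gamma_0=\mu,\gamma_1,\dots,\gamma_{m-2}$ so that $e_k=e(\gamma_k)$ is nondecreasing. The functional $f\mapsto\bigl(\prod_{r<k}(\partial_w-\gamma_r)f\bigr)(0)$ vanishes on $u^{\gamma_r}$ for $r<k$, and not on $u^{\gamma_k}$. Descending induction on $k$ shows that $f\in L$ if and only if
\begin{equation}\label{eq:triangular}
 \Bigl(\prod_{r<k}(\partial_w-\gamma_r)f\Bigr)(0)\equiv0\pmod{t^{e_k}}\qquad(1\le k\le m-2).
\end{equation}

\subsection{Monic sections}
Restore the index $i$, and define $\eta_i$ by \eqref{eq:eta} with $\lambda_i=\mu_i/m-1/2$.

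\begin{proposition}\label{prop:monic}
The class $G$ has a monic section if and only if there are forms $c_k$ of degree $k\chi$, $1\le k\le m-2$, such that $u^{\mu_i}\exp(m\eta_i)\in L_i$ for every $i$ with $b_i^*>0$.
\end{proposition}
\begin{proof}
A monic section $g$ of $mH$ satisfies
\[
 g\sigma^m\equiv\exp\Bigl(m\sum_kc_kz^k/k!\Bigr)\pmod{z^{m-1}}
\]
for unique forms $c_k$ of degree $k\chi$. Every choice of the $c_k$ occurs, because a combination of $\wp,\wp',\dots,\wp^{(m-2)}$ with forms as coefficients has arbitrary terms in $z^{-m},\dots,z^{-2}$. By \eqref{eq:sigma}, the class of $g\theta^m$ in $R$ is $u^{\mu_i}\exp(m\eta_i)$ times a unit of $\C\{t_i\}$. So Lemma~\ref{lem:local} proves necessity.

Conversely, suppose that the $c_k$ satisfy the condition, and choose $g$ as above. The lemma gives local sections $g_i$ of $G$ such that $g-g_i$ has at most a simple pole along $S$. Hence $g-g_i$ is a holomorphic function of $t_i$. Since $\sum_ib_i^*\le m\chi$, some form $c$ of degree $m\chi$ is congruent to $g-g_i$ modulo $t_i^{b_i^*}$ for every $i$. Then $g-c$ is a monic section of $G$.
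\end{proof}

We refer to the $k$th congruences \eqref{eq:triangular} for $f=u^{\mu_i}\exp(m\eta_i)$ as \emph{level $k$}. They prescribe $c_k$ modulo $t_i^{e_{i,k}}$ in terms of $c_1,\dots,c_{k-1}$. By interpolation, level $k$ can be solved, whatever the earlier choices, if
\begin{equation}\label{eq:free}
 \sum_ie_{i,k}\le k\chi+1 .
\end{equation}
The same holds for the $k$th congruences of $(\mathrm C_J)$.

\begin{theorem}\label{thm:GJ}
The class $G_J$ is semiample if and only if $(\mathrm C_J)$ is solvable. In that case $G_J$ is base-point-free.
\end{theorem}
\begin{proof}
Let $G$ be a positive multiple of $G_J$, of fiber degree $m$. At a fiber with $j\ne0$ we have $\mu=m(n-j)/n$, so $\lambda=1/2-j/n$. The function $B$ has slope $\mu$ on $[j-n,j]$ and slopes $\mu\pm m$ on the adjacent intervals of length $n$. Hence
\[
 e(\mu+\beta)=\epsilon(\beta):=\max\{\beta(n-j),-\beta j\}\qquad(0\le\mu+\beta\le m).
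\]
For the other $\beta$ we have $\epsilon(\beta)\ge b^*$. So $\Lambda=u^{-\mu}L$ is spanned by the $t^{\epsilon(\beta)}u^\beta$ with $\beta\in\Z$. Since $\epsilon$ is subadditive, $\Lambda$ is a subring of $R$. As $\eta$ is nilpotent in $R$, we conclude that
\[
 \exp(m\eta)\in\Lambda\quad\Longleftrightarrow\quad\eta\in\Lambda .
\]
By Proposition~\ref{prop:monic} and \eqref{eq:triangular}, $G$ has a monic section if and only if the congruences of Definition~\ref{def:system} are solvable for $k\le m-2$.

If $G_J$ is semiample, some multiple has a monic section, and so $(\mathrm C_J)$ is solvable. Conversely, if $(\mathrm C_J)$ is solvable, then $G_J$ has a monic section $g$. We have
\[
 G_J\sim mS+\sum_{i,k}(b_i^*-b_{i,k})T_{i,k}+\Bigl(m\chi-\sum_ib_i^*\Bigr)F .
\]
The first two terms are supported on a connected curve $Z$ whose components are orthogonal to $G_J$. The base locus lies in $Z$. But $g$ is nonzero on $S$, and hence has no zero on $Z$.
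\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mds}(1) we may assume that $\MW(\pi)$ is finite. For $\delta\le\chi$, part (a) follows from Theorems~\ref{thm:known}(1) and~\ref{thm:GJ}. For $\delta>\chi$, it follows from Propositions~\ref{prop:beyond} and~\ref{prop:XA}.

In case (b), $X$ is a finite double cover of the blow-up of $\mathbb F_{2\chi}$ at the $s$ nodes of the curve $4x^3-g_2x-g_3=0$. Both surfaces have Picard number $s+2$. Pullback therefore identifies their nef cones, and a class is semiample if and only if its pullback is.
\end{proof}

\subsection{The range $N\le3\chi+1$}
The first estimate below is a local counterpart of the bound in Step~4 of the proof of \cite[Theorem 5.1]{LL26b}.

\begin{lemma}\label{lem:bounds}
At a fiber with $b^*>0$, put $\alpha=\mu/m$. For indices at most $m-2$,
\[
 e_k\le\frac{n(k+1)}4,\qquad e_1\le n\min\{\alpha,1-\alpha\},\qquad e_2\le\frac{2n}3 .
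\]
\end{lemma}
\begin{proof}
The equality $e(\mu)=0$ gives $b_k\le\min\{\mu k,(m-\mu)(n-k)\}$ for $0\le k\le n$. Hence $b^*\le mn\alpha(1-\alpha)$. By convexity, for $d\ge0$ and arguments in $[0,m]$,
\[
 e(\mu-d)\le dn(1-\alpha),\qquad e(\mu+d)\le dn\alpha .
\]
We claim that $e_k\le M$ whenever
\[
 \lfloor M/(n\alpha)\rfloor+\lfloor M/(n(1-\alpha))\rfloor\ge k.
\]
This is clear if $M\ge b^*$. Otherwise the two integer parts are less than $m-\mu$ and $\mu$ respectively, and we obtain $k+1$ integers in $(0,m)$ at which $e\le M$.

For $M=n(k+1)/4$, the two quotients have sum at least $k+1$, so the claim applies. For $M=n\min\{\alpha,1-\alpha\}$, one quotient equals $1$. For $M=2n/3$, either both quotients are at least $1$ or one is at least $2$.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:explicit}]
We have $\delta\le N/4\le\chi$. By \eqref{eq:ell}, $\ell_i^2\equiv-18g_3/g_2\pmod{t_i^{n_i}}$. So, up to the sign of $a_i$, the first condition in (3) says that $a_i\equiv\ell_i$ modulo $t_i^{\lfloor(n_i-1)/2\rfloor}$. As $\sum_kh_k\le N/2<2\chi$, Proposition~\ref{prop:first} shows that (1) implies (3). By Theorem~\ref{thm:known}(2), (2) implies (1).

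Assume (3), and let $G$ be as at the beginning of this section. Level $1$ reads $c_1\equiv\lambda_i\ell_i\pmod{t_i^{e_{i,1}}}$. By Lemma~\ref{lem:bounds}, $e_{i,1}\le h_i$, and $e_{i,1}<n_i/2$ if $\lambda_i\ne0$. So level $1$ is solved by $c_1=\sum\lambda_ia_i$, the sum being over the fibers with $n_i\ge3$ and $b_i^*>0$.

For the other levels, the lemma gives
\[
 \sum_ie_{i,2}\le\frac{2N}3\le2\chi+1,\qquad
 \sum_ie_{i,k}\le\frac{(3\chi+1)(k+1)}4\le k\chi+1\quad(k\ge3).
\]
Thus \eqref{eq:free} holds for all $k\ge2$, and $G$ has a monic section. This proves (2).
\end{proof}

\section{Existence of special surfaces}\label{sec:exist}
\subsection{Prescribing the local data}
The following lemma is a form of the classical Lefschetz pencil argument. It makes the Mordell--Weil group trivial without changing the relevant jets.

\begin{lemma}\label{lem:NL}
Suppose that $g_2,g_3$ define fibers $I_{n_i}$ over $p_1,\dots,p_s$, with no condition on the other fibers, and that $N+s<6\chi$. Choose an affine coordinate $v$ with $p_1=\infty$, and put $\Pi=\prod_{i\ge2}(v-p_i)^{n_i+1}$. For suitable $\zeta_0,\zeta_1\in\C$, replacing $g_3$ by $g_3+\Pi\cdot(\zeta_0+\zeta_1v)$ gives a semistable surface with exactly these reducible fibers and with $\MW(\pi)=0$.
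\end{lemma}
\begin{proof}
The added term vanishes to order greater than $n_i$ at every $p_i$, so these fibers are unchanged. Away from them, the affine surface is $\varphi=\zeta_0$, where
\[
 \varphi=\psi-\zeta_1v,\qquad\psi=(4x^3-g_2x-g_3-y^2)/\Pi .
\]
The critical points of $\varphi$ are the points of the curve $y=12x^2-g_2=0$ at which $\partial_v\psi=\zeta_1$. For general $\zeta_1$ they have $x\ne0$ and are nondegenerate. Each critical value, as a function of $\zeta_1$, has derivative $-v$. If two critical points had the same value for all nearby $\zeta_1$, they would have the same $v$, and a cubic would have two distinct double roots. So for general $\zeta_1$ the critical values are distinct.

Fix such a $\zeta_1$ and resolve over the $p_i$. We obtain a projective family over the affine $\zeta_0$-line in which each singular member has one node. A general member is semistable, since $\Pi\ne0$ at the zeros of $g_2$, and its fibers away from the $p_i$ are irreducible.

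The monodromy is generated by reflections in the vanishing cycles. Near a node, the holomorphic form $dv\wedge dx/y$ is the residue of a nowhere zero volume form divided by $\varphi-\zeta_0$. Its period over the vanishing cycle is therefore not identically zero. So no vanishing cycle is algebraic on a very general member. Each reflection preserves the N\'eron--Severi group of that member, and hence fixes it pointwise.

A section is determined by its class, so all sections are defined over $\C(\zeta_0)$. But the coordinate ring of the affine cubic over $\C(\zeta_0,v)$ is a localization of $\C[x,y,v]$. Its Picard group, which is the group of rational points of the elliptic curve, is thus trivial.
\end{proof}

\begin{corollary}\label{cor:jets}
Let $N\le4\chi+1$ and $N+s<6\chi$. Given distinct points $p_i$ and units $\ell_i$ modulo $t_i^{n_i}$, there is a semistable surface with $\MW(\pi)=0$ that has these local data and exactly the reducible fibers $I_{n_i}$.
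\end{corollary}
\begin{proof}
Interpolate $g_2\equiv\ell_i^4/12\pmod{t_i^{n_i}}$. Then choose $g_3$ modulo $t_i^{n_i+1}$ so that $g_3\equiv-\ell_i^6/216\pmod{t_i^{n_i}}$ and the discriminant has order exactly $n_i$. Apply Lemma~\ref{lem:NL}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:explicit}]
The inequalities are necessary by \eqref{eq:ineq}. If they hold, choose for each $i$ with $n_i\ge3$ a form $a_i$ of degree $\chi$ that is nonzero at $p_i$ and vanishes to order $h_k$ at the other $p_k$. Since $N+s\le3N/2<6\chi$, we can prescribe $\ell_i\equiv a_i$ by Corollary~\ref{cor:jets}. The resulting surface satisfies (3).
\end{proof}

\subsection{One reducible fiber}
\begin{proof}[Proof of Corollary~\ref{cor:rho}]
If all $n_i=2$, then $2s\le12\chi$, so $\rho(X)\le6\chi+2$. In the cone range, the inequality $n-1\le4\lfloor n^2/4\rfloor/n-2/3$ gives $\rho(X)\le4\chi+1$. A Mori dream surface $X_A$ has $\rho=9\chi+1$. Now Theorem~\ref{thm:main} gives (1). It also gives the assertions of (2) for $n>4\chi$, since a single fiber then has $\delta>\chi$.

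Let $2\le n<4\chi$. Choose forms $a,f_4$ of degrees $\chi,4\chi$ with $a(p_1)\ne0$ and $\ord_{p_1}f_4=n$. Consider
\[
 g_2=a^4/12,\qquad g_3=-a^6/216+a^2f_4+f_6,
\]
where $f_6$ is a form of degree $6\chi$ with $\ord_{p_1}f_6\ge6\chi-1\ge6n/4$. The fiber over $p_1$ is $I_n$. By Lemma~\ref{lem:NL}, we can choose $f_6$ so that the surface is semistable, has no other reducible fiber, and has $\MW(\pi)=0$.

By \eqref{eq:ell}, both $q$ and $\ell/a$ are power series in $f_4/a^4$ and $f_6/a^6$. Let $\mathcal A_k$ be $a^k$ times the ring of such series. A monomial $a^{k-r}f_4^if_6^j$, with $r=4i+6j$, is a form of degree $k\chi$ if $r\le k$. If $r>k$, it vanishes at $p_1$ to order at least $n(k+1)/4$, which is at least $e_k$ by Lemma~\ref{lem:bounds}.

Suppose that $c_r\in\mathcal A_r$ for all $r<k$. Multiplied by $\ell^k$, the $k$th congruence of $(\mathrm C_J)$ says that $c_k$ is congruent modulo $t^{e_k}$ to an element of $\mathcal A_k$. Discarding its monomials with $r>k$ gives a solution that is both a form and an element of $\mathcal A_k$. So every $(\mathrm C_J)$ is solvable, and Theorems~\ref{thm:known}(1) and~\ref{thm:GJ} show that the surface is Mori dream.
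\end{proof}

\subsection{Failure of nonvanishing}
\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put $n=n_1=3\chi+2$, $n_2=2$ and $h=h_1=(3\chi+1)/2$. We write $t,\ell$ for $t_1,\ell_1$.

\step{Step 1. The surface.}
Choose forms $a,b,c$ of degrees $\chi,2\chi,3\chi$ such that
\begin{gather*}
 a(p_1)\ne0,\quad a(p_2)=0,\qquad \ord_{p_1}b\ge h,\quad b(p_2)=n/2,\\
 c\equiv-ab/2\pmod{t^{2\chi+1}},\qquad c\equiv a\pmod{t_2^2}.
\end{gather*}
By Corollary~\ref{cor:jets}, there is a surface with $\MW(\pi)=0$, with $\ell\equiv a-c/a^2\pmod{t^n}$ and with $\ell_2\equiv1\pmod{t_2^2}$. It has $\delta\le N/4\le\chi$. By construction, $\ell\equiv a\pmod{t^h}$ and
\begin{gather}
 \ell^2\equiv a^2+b,\qquad\ell(\ell-a)\equiv b/2\pmod{t^{2\chi+1}},\label{eq:l2}\\
 \ell^2(a-\ell)\equiv c\pmod{t^{2h}}.\label{eq:l3}
\end{gather}

We record one computation. Let $\lambda$ be any number, and define $\eta_1,\eta_2$ by \eqref{eq:eta} with $\lambda_1=\lambda$, $\lambda_2=0$ and $c_1=\lambda a$. By \eqref{eq:l2}, the congruence $(\eta_1''+\eta_1')(0)\equiv0\pmod{t^{2\chi+1}}$ has the unique solution
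\[
 c_2=-\tfrac1{12}\bigl(a^2+(1-6\lambda)b\bigr).
\]
At $p_2$ we have $\eta_2'(0)\equiv0\pmod{t_2}$, and level $2$ requires $c_2(p_2)=-1/12$. The two conditions are compatible if and only if
\begin{equation}\label{eq:compat}
 (1-6\lambda)\,n/2=1,\qquad\text{that is,}\qquad\lambda=\frac12-\frac{\chi+1}n .
\end{equation}

\step{Step 2. The surface is Mori dream.}
We solve $(\mathrm C_J)$. Using $\iota$, we may assume that $j=j_1\le h$. If $j=0$ the system is empty. It is enough to treat the congruences at $p_2$ as present, with $j_2=1$; there $e_{2,1}=e_{2,2}=1$ and $e_{2,3}=2$. Put $\lambda=1/2-j/n$.

The form $c_1=\lambda a$ solves the congruences for $k=1$. For $k=2$ we have $e_{1,2}=\min\{2j,n-j\}$, so \eqref{eq:free} holds unless $j=\chi+1$. In that case $e_{1,2}=2\chi+1$, the operator at $p_1$ is $\partial_w(\partial_w+1)$, and \eqref{eq:compat} holds.

For $k=3$ we have $e_{1,3}\le\max\{2j,3n/4\}$, so \eqref{eq:free} holds unless $j=h$. In that case the operator at both points is $\partial_w^3-\partial_w$, and the congruences are
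\[
 c_3\equiv\lambda\ell^2(a-\ell)\pmod{t^{2h}},\qquad c_3\equiv\lambda a\pmod{t_2^2}.
\]
By \eqref{eq:l3}, $c_3=\lambda c$ is a solution.

For $k\ge4$, Lemma~\ref{lem:bounds} gives \eqref{eq:free}, since $(3\chi+4)(k+1)/4\le k\chi+1$ when $\chi\ge16$. By Theorem~\ref{thm:main}, $X$ is a Mori dream surface.

\step{Step 3. A class with no monic section.}
Put $m=3\chi+5$, which is even, and
\[
 G=mH-\sum_{k=1}^{n-1}\min\{(2\chi+3)k,\,(\chi+2)(n-k)\}\,T_{1,k}-\frac m2\,T_{2,1}.
\]
The only fiber components not orthogonal to $G$ are $T_{1,\chi}$, $T_{1,\chi+1}$ and $T_{2,1}$, which have intersections $1$, $m-1$ and $m$ with it. So $G$ is nef, and $G\cdot S=0$. At $p_1$ we have $\mu=2\chi+3$ and
\[
 e(\mu-1)=\chi,\qquad e(\mu-2)=e(\mu+1)=2\chi+1 .
\]
Suppose that $G$ has a monic section, and put $\lambda=\mu/m-1/2$. Level $1$ says that $c_1-\lambda a$ vanishes to order $\chi$ at $p_1$ and also at $p_2$. Hence $c_1=\lambda a$, and $\eta_1'(0)\equiv0\pmod{t^h}$. Level $2$ at $p_1$ is
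\[
 \bigl(\eta_1''+\eta_1'+m(\eta_1')^2\bigr)(0)\equiv0\pmod{t^{2\chi+1}},
\]
and the square can be dropped because $2h\ge2\chi+1$. By Step~1, $\lambda$ satisfies \eqref{eq:compat}. However,
\[
 \lambda=\frac{\chi+1}{2(3\chi+5)}\ne\frac{\chi}{2(3\chi+2)}=\frac12-\frac{\chi+1}n .
\]
So every section of $G$ vanishes on $S$.
\end{proof}

\end{document}
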